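\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{assumptions}[thm]{Assumptions}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{thm}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
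\newcommand{\sP}{{\mathcal P}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Spec}{{\rm Spec}}
\begin{document}
\title[Lefschetz theorems for families]{Lefschetz and Zariski theorems
for families of minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a complex projective manifold, let $D\subset X$ be a
submanifold, and let $S$ be a reduced divisor on $X$, possibly empty, which
does not contain $D$. Given a family $f:V\to D$ of $n$-dimensional
projective varieties, smooth outside of $S$, one may ask whether it comes
from such a family over a neighborhood of $D$. For finite coverings this is
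answered by two classical theorems on fundamental groups: the one of
Lefschetz, where $D$ is an ample divisor, and the one of Zariski
\cite{Zar}, where $D$ is a general plane in $\bP^M$. We will prove analogues
of both for families of minimal models of any dimension $n\geq 1$.

\begin{definition}\label{defs} \
\begin{enumerate}
\item[i.] Let $f:V\to D$ be a surjective morphism of projective manifolds
with connected fibres, and let $C\subset V$ be its critical locus. We call
$f$ a Lefschetz family if $C$ is finite over $D$, and if the general point
of each component of $C$ is an ordinary double point of its fibre. In
particular smooth families are Lefschetz families.
\item[ii.] Write $S_D=(S\cap D)_{\rm red}$. We call $D$ transversal to $S$
if there is a closed subvariety $Z\subset D$ of codimension at least three,
such that for each $y\in D\setminus Z$ one has a germ of a holomorphic
retraction $r:(X,y)\to (D,y)$ with $S=r^{-1}(S_D)$.
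\item[iii.] An extension of $f$ is a flat projective morphism $F:W\to U$ to
a Zariski open neighborhood $U$ of $D$, smooth over $U\setminus S$, together
with an isomorphism $F^{-1}(D)\simeq V$ over $D$. If $\sL$ is an $f$-ample
invertible sheaf, an extension of $(f,\sL)$ includes in addition an
invertible sheaf $\sL_W$ on $W$ and an isomorphism $\sL_W|_V\simeq\sL$. The
extension is unique if, shrinking $U$, any two of them are isomorphic by
exactly one isomorphism which is the identity over $D$.
\end{enumerate}
\end{definition}

Litt asked in \cite{Lit}, Question 1.4, for which stacks the morphisms from
an ample divisor extend to the ambient manifold. Continuing work of
Grothendieck \cite{SGA2} and Sommese \cite{Som}, he showed that this holds
for smooth Deligne-Mumford stacks with a nef cotangent sheaf, provided
their dimension is smaller than $\dim(D)$. This applies to smooth families
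of curves, of abelian varieties and of Calabi-Yau manifolds.

For moduli of canonically polarized manifolds, or of minimal models of
intermediate Kodaira dimension, neither hypothesis on the stack is
available. The former can have arbitrary singularities \cite{Vak}, and the
positivity of their cotangent sheaves is a problem posed by Viehweg and Zuo
(\cite{VZ}, Problem 1.5, a)), answered in \cite{Zuo} in the presence of a
local Torelli theorem. We will extend the families without using any
property of the moduli stack. This also allows singular fibres.

\begin{assumptions}\label{ass}
$D$ is transversal to $S$, and $f:V\to D$ is a Lefschetz family of relative
dimension $n\geq 1$, smooth over $D\setminus S$. The sheaf $\omega_{V/D}$
is $f$-semiample and nef, and $\sL$ is an $f$-ample invertible sheaf on $V$.
\end{assumptions}

The nefness follows from the other assumptions if $f$ is smooth, if the
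fibres are semi-log canonical, or if $D$ is a surface (see \ref{nef}).

\begin{theorem}\label{lefschetz}
For each projective manifold $X$ with $\dim(X)\geq 4$ there exists a nef
invertible sheaf $\sB$, depending only on $X$, with the following property.
If in \ref{ass} the submanifold $D$ is a divisor, and if
$$\sO_X(D)\otimes\sB^{1-n}$$
is ample, then $(f,\sL)$ has a unique extension. If $\omega_{V/D}$ is
$f$-ample, the same holds for $f$.
\end{theorem}

Here $X\setminus U$ is a finite set. The condition on $D$ involves the
fibres only through their dimension. It is independent of their Hilbert
polynomial, of their number of moduli and of the degree of $S$. For
projective spaces, abelian varieties and their products one can take
$\sB=\sO_X$, so every ample class is allowed. For $S=\emptyset$ one obtains:

\begin{corollary}\label{stack}
Let $\mathfrak M$ be the stack of all canonically polarized $n$-dimensional
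manifolds, or the stack of all pairs consisting of an $n$-dimensional
manifold with a semiample canonical sheaf and of an ample invertible sheaf.
Then for $X$ and $D$ as in \ref{lefschetz} the restriction
$$
\varinjlim_{U\supset D}\mathfrak M(U)\longrightarrow\mathfrak M(D)
$$
is an equivalence of groupoids.
\end{corollary}

Two limitations should be pointed out. For a general $X$ we do not reach
all ample divisors, and we make no statement on the finitely many points
outside of $U$. So \ref{stack} does not contain the results of \cite{Lit} in
the cases where those apply.

In projective space one can go down to a plane, as in Zariski's theorem.

\begin{theorem}\label{zariski}
Assume in \ref{ass} that $D$ is a linear subspace of $X=\bP^M$.
\begin{enumerate}
\item[a.] If $\dim(D)\geq 2$ and if $\omega_{V/D}$ is $f$-ample, then $f$
has a unique extension.
\item[b.] If $\dim(D)\geq 3$, then $(f,\sL)$ has a unique extension.
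\end{enumerate}
\end{theorem}

\begin{corollary}\label{plane}
Let $S\subset\bP^M$ be a reduced hypersurface whose general plane section
has only simple singularities, for example nodes and cusps, and let $D$ be
a general plane. Let $f:V\to D$ be a Lefschetz family, smooth over
$D\setminus S$, with $\omega_{V/D}$ $f$-ample. Then $f$ extends uniquely to
a family over the complement of a subset of codimension at least three in
$\bP^M$, smooth outside of $S$.
\end{corollary}

As in \cite{SGA2} and \cite{Lit} we pass through the formal neighborhood of
$D$. In Section \ref{sectred} we show that the divisor $S$ dictates how the
singularities of the fibres have to move, and we reduce both theorems to
the vanishing of the cohomology of the relative tangent sheaf, twisted by
negative sheaves from $D$. The relative tangent sheaf is resolved by
differential forms on $V$ and by the symmetric powers $S^j\Omega^1_D$ for
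$j<n$. It is the bound on $j$ which makes the result uniform. Those
symmetric powers are studied in Section \ref{sectpos}. For canonically
polarized fibres the proof is finished in Section \ref{sectcan}. The use of
the Akizuki-Kodaira-Nakano vanishing theorem made there goes back to
Migliorini \cite{Mig} and Kov\'acs \cite{Kov}, and symmetric differentials
of order bounded by the fibre dimension are the main tool in \cite{VZ}. For
semiample dualizing sheaves this vanishing theorem fails. It is replaced in
Section \ref{sectsemi} by Saito's decomposition and relative hard Lefschetz
theorems. Section \ref{sectex} contains the proofs of the corollaries and
some examples.

\section{Reduction to a vanishing theorem}\label{sectred}
Throughout we keep the assumptions made in \ref{ass}. We write $d=\dim(D)$
and $\omega=\omega_{V/D}$, and we define $T_{V/D}$ and $\sT^1$ by the exact
sequence
$$
0\longrightarrow T_{V/D}\longrightarrow T_V\stackrel{df}{\longrightarrow}
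f^*T_D\longrightarrow\sT^1\longrightarrow 0.
$$
The ideal sheaf $\sI_C$ is the one generated by the maximal minors of $df$.
Since $C$ is finite over $D$, all fibres are $n$-dimensional. Hence $f$ is
flat, and its fibres are local complete intersections.

For $p\geq 0$ let $\sK^p$ be the Koszul complex
$$
\big[f^*S^p\Omega^1_D\to\Omega^1_V\otimes f^*S^{p-1}\Omega^1_D\to\cdots\to
\Omega^{p-1}_V\otimes f^*\Omega^1_D\to\Omega^p_V\big]\otimes\omega^{-1},
$$
with the term containing $S^j\Omega^1_D$ placed in degree $-j$. On
$V\setminus C$ it is a resolution of $\Omega^p_{V/D}\otimes\omega^{-1}$.

Part c) of the next lemma is a variant of the liftability of vector fields
tangent to a discriminant, well known for versal deformations (see
\cite{Loo}, Chapter 6).

\begin{lemma}\label{koszul} \
\begin{enumerate}
\item[a.] If $C\neq\emptyset$, then $\sT^1$ is a Cohen-Macaulay sheaf of
pure dimension $d-1$, with support $C$.
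\item[b.] $\sK^{n-1}$ is a resolution of $T_{V/D}$, and $\sK^n$ is a
resolution of $\sI_C$. For $p>n$ the complex $\sK^p$ is exact outside of
$C$.
\item[c.] For $v\in V$, each germ $\theta$ of a holomorphic vector field on
$(D,f(v))$, which is tangent to $S_D$, lifts to $(V,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
$C$ is finite over $S_D$, so it has codimension at least $n+1$ in $V$. This
is the expected codimension for the degeneracy locus of a map between
locally free sheaves of ranks $n+d$ and $d$. Hence the Buchsbaum-Rim and
the Eagon-Northcott complex of $df$ are resolutions of $\sT^1$ and of
$\sO_C$ (\cite{Eis}, Theorem A2.10). By means of the isomorphisms
$$
\wedge^{d+i}T_V\otimes f^*\omega_D\simeq\Omega_V^{n-i}\otimes\omega^{-1}
$$
those two complexes are $\sK^{n-1}\to T_V\to f^*T_D$ and $\sK^n\to\sO_V$.
This gives b). Since the first one has length $n+1$, it gives a) as well.

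By the Morse lemma with parameters, a flat deformation of an ordinary double
point has a local equation
\begin{equation}\label{morse}
x_0^2+\cdots+x_n^2=h,
\end{equation}
where $h$ is a function on the base. This applies to $f$ in a general point
of $C$. There $dh\neq 0$, because $V$ is non-singular, and the zero set of
$h$ is a branch of $S_D$. So $\theta(h)$ is a multiple of $h$, and adding a
multiple of $\sum x_i\,\partial/\partial x_i$ one lifts $\theta$. The image
of $f^*\theta$ in $\sT^1$ is therefore zero in the general points of $C$. By
a) the sheaf $\sT^1$ has no embedded components, and this image is zero.
\end{proof}

Let $\sI$ be the ideal sheaf of $D$ in $X$, let $X_k$ be the subscheme
defined by $\sI^{k+1}$, and put $\sJ_k=\sI^k/\sI^{k+1}$. The
$\sO_D$-linear differential operators of order at most one on $\sL$ form an
extension
$$
0\longrightarrow\sO_V\longrightarrow\Sigma\longrightarrow T_{V/D}
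\longrightarrow 0.
$$

\begin{proposition}\label{reduction}
Assume that $d\geq 2$, and that $D$ is either an ample divisor in $X$ or a
linear subspace of $X=\bP^M$.
\begin{enumerate}
\item[a.] If $H^q(V,\Sigma\otimes f^*\sJ_k)=0$ for $q\leq 2$ and $k\geq 1$,
then $(f,\sL)$ has a unique extension.
\item[b.] If $\omega$ is $f$-ample, and if
$H^q(V,T_{V/D}\otimes f^*\sJ_k)=0$ for $q\leq 2$ and $k\geq 1$, then $f$ has
a unique extension.
\end{enumerate}
\end{proposition}
\begin{proof}
We prove a). For b) one omits $\sL$, replaces $\Sigma$ by $T_{V/D}$, and
uses the relative dualizing sheaf whenever a polarization is needed.

We start in the analytic category. By a lifting of order $k$ we mean a
space $V_k$, flat over $X_k$, with an identification of its restriction to
$D$ with $V$. Isomorphisms of liftings are the identity on $V$. Consider
$v\in V$ with $y=f(v)\notin Z$, and a retraction $r$ as in \ref{defs}, ii).
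Near $v$ one has the lifting
$$V_k^r=V\times_{D,r}X_k.$$
We call $V_k$ standard in $v$, if near $v$ it is isomorphic to $V^r_k$.

\begin{claim}\label{standard} \
\begin{enumerate}
\item[i.] Being standard does not depend on $r$.
\item[ii.] Each automorphism of the germ $V^r_{k-1}$ extends to $V^r_k$.
\item[iii.] If $F:W\to U$ is any extension of $f$, then $W\times_UX_k$ is
standard in the general points of $C$.
\end{enumerate}
\end{claim}
\begin{proof}
Choose a minimal set of generators $t=(t_1,\ldots,t_c)$ of $\sI$ in $y$, and
write $A_k=\C[t]/(t)^{k+1}$. Then $(r,t)$ identifies the germ of $X_k$ with
the one of $D\times\Spec(A_k)$, and $V^r_k$ with $V\times\Spec(A_k)$.

Two such retractions differ by an $A_k$-automorphism of
$D\times\Spec(A_k)$, which is the identity on $D$ and which preserves the
ideal of $S_D\times\Spec(A_k)$. Its logarithm has the form
$\sum_{\alpha\neq 0}t^\alpha\theta_\alpha$, with vector fields
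$\theta_\alpha$ tangent to $S_D$. Lifting the $\theta_\alpha$ by
\ref{koszul}, c), and taking the exponential, one obtains i). In the same
way an automorphism of $V^r_{k-1}$ is
$\exp(\sum_{\alpha\neq 0}t^\alpha\xi_\alpha)$ for sections $\xi_\alpha$ of
$T_{V/D}$. This expression makes sense over $A_k$, which gives ii).

In iii) we may assume that $v$ is an ordinary double point of its fibre,
and that $y\notin Z$ is a non-singular point of $S_D$, hence of $S$. Then
$W$ is given by (\ref{morse}) for some $h\in\sO_{X,y}$, and $h|_D$ is a
local equation of $S_D$. As $F$ is smooth outside of $S$, the function $h$
is a local equation of $S$. So $h=u\cdot r^*(h|_D)$ for a unit $u$ with
$u|_D=1$. Dividing the $x_i$ by $\sqrt u$ one gets the isomorphism asked
for.
\end{proof}

\begin{claim}\label{formal}
There is a compatible system of liftings $(V_k,\sL_k)$ of $(V,\sL)$, which
are standard over $D\setminus Z$. Each compatible system which is standard
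in the general points of $C$ is isomorphic to this one, in a unique way.
\end{claim}
\begin{proof}
Assume that $(V_{k-1},\sL_{k-1})$ has been constructed. Since the fibres are
local complete intersections, $V_{k-1}$ can be lifted to $X_k$ locally, by
lifting its equations. The sheaf $\sP$ of isomorphism classes of local
liftings of $V_{k-1}$ is a torsor under
$$
{\mathcal E}xt^1(\Omega^1_{V/D},f^*\sJ_k)=\sT^1\otimes f^*\sJ_k.
$$
Over $D\setminus Z$ a local isomorphism $V_{k-1}\simeq V^r_{k-1}$ turns
$V^r_k$ into a lifting of $V_{k-1}$. By \ref{standard}, i) and ii), its class
is independent of all choices. So one obtains a section $s$ of $\sP$ outside
of $C\cap f^{-1}(Z)$. This set has dimension at most $d-3$, whereas the
stalks of $\sT^1$ on $C$ have depth $d-1$. Sections of
$\sT^1\otimes f^*\sJ_k$ therefore extend uniquely across it \cite{Sce}, and
so does $s$.

Consider the pairs consisting of a local lifting of $V_{k-1}$ in the class
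$s$ and of a lifting of $\sL_{k-1}$ to it. They exist locally, any two of
them are locally isomorphic, and their sheaf of automorphisms is
$\Sigma\otimes f^*\sJ_k$. The obstruction to gluing lies in $H^2$ of this
sheaf, the global solutions form a torsor under $H^1$, and their
automorphism group is $H^0$. All three groups are zero.

Finally, a lifting of $V_{k-1}$ which is standard in the general points of
$C$ defines a section of $\sP$ which coincides with $s$ in those points. By
\ref{koszul}, a), it is equal to $s$.
\end{proof}

The $V_k$ are projective over $X_k$, hence algebraic. They define a flat
formal family $\hat f:\hat V\to\hat X$ over the completion of $X$ along $D$,
with a polarization $\hat\sL$. Choose $a$ such that $\sL^a$ and $\sL^{a+1}$
are very ample and without higher cohomology on all fibres. The sheaves
$\hat\sE_i=\hat f_*\hat\sL^{a+i}$, for $i=0,1$, are locally free, and they
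define an embedding
$$
\hat V\subset\bP(\hat\sE_0)\times_{\hat X}\bP(\hat\sE_1).
$$
For $b$ sufficiently large, $\hat\sE_2=\hat f_*\hat\sL^{b(2a+1)}$ is locally
free, the multiplication
$$
\hat\mu:S^b\hat\sE_0\otimes S^b\hat\sE_1\longrightarrow\hat\sE_2
$$
is surjective, and its kernel cuts out $\hat V$. Indeed, by flatness and by
Nakayama's lemma it is enough to arrange this over $D$.

Set-theoretically $D$ is a complete intersection of very ample divisors in
$X$, of dimension at least two. By Grothendieck's effective Lefschetz theorem
(\cite{SGA2}, Expos\'e XII, or \cite{Har}, IV, 1.5) completion is an
equivalence between germs of locally free sheaves on Zariski neighborhoods
of $D$ and locally free sheaves on $\hat X$. So $\hat\mu$ is the completion
of a surjection $\mu:S^b\sE_0\otimes S^b\sE_1\to\sE_2$ over some
neighborhood $U$. Let
$$W\subset\bP(\sE_0)\times_U\bP(\sE_1)$$
be cut out by the kernel of $\mu$, let $F:W\to U$ be the projection, and
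put $\sL_W=\sO(-1,1)|_W$. The completion of $(W,\sL_W)$ is
$(\hat V,\hat\sL)$. By the local criterion $F$ is flat along $V$. Since $V$
is non-singular, $W$ is non-singular along $V$. Shrinking $U$, both
properties hold everywhere.

Let $C'$ be a component of the critical locus of $F$ which meets $V$. As a
component of a degeneracy locus it has codimension at most $n+1$. So
$C'\cap V\subset C$ has dimension at least $d-1$, and it contains a
component of $C$. In a general point $v$ of the latter write $W$ in the form
(\ref{morse}). The image of the critical scheme of the germ $V_k\to X_k$ is
defined by $(h)+\sI^{k+1}$. Since $V_k$ is standard, this ideal is
$\sO_X(-S)+\sI^{k+1}$. This holds for all $k$, so $h$ is an equation of $S$,
and $F(C')\subset S$. Removing from $U$ the images of the remaining
components, $F$ becomes smooth outside of $S$.

If $(W',\sL_{W'})$ is a second extension, then by \ref{standard}, iii), and
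\ref{formal} its completion is uniquely isomorphic to $(\hat V,\hat\sL)$.
Near $D$ the pair $(W',\sL_{W'})$ is recovered, as above, from three direct
image sheaves and their multiplication map. By the full faithfulness of the
completion the formal isomorphism is algebraic.
\end{proof}

For finite coverings of the plane the correspondence between deformations
of a morphism and equisingular deformations of its branch curve is due to
Wahl \cite{Wah}.

\section{Positivity on the total space and negativity on the base}
\label{sectpos}
Let us first justify the remark following \ref{ass}.

\begin{lemma}\label{nef}
Let $f:V\to D$ be a Lefschetz family with $\omega$ $f$-semiample. If all but
finitely many fibres are semi-log canonical, then $\omega$ is nef. In
particular $\omega$ is nef if $f$ is smooth, or if $d=2$.
\end{lemma}
\begin{proof}
Let $\Gamma\to D$ be a non-constant morphism from a non-singular projective
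curve, and let $f_\Gamma:V_\Gamma\to\Gamma$ be the pullback family.
$V_\Gamma$ is Gorenstein and flat over $\Gamma$. By inversion of adjunction
it is semi-log canonical over a dense open subset of $\Gamma$, and the other
fibres contain only finitely many singular points. In particular $V_\Gamma$
has normal crossings in codimension one. For such a family, with a
relatively semiample dualizing sheaf, Fujino has shown that the sheaves
$f_{\Gamma*}\omega^m_{V_\Gamma/\Gamma}$ are nef (\cite{Fuj}, Theorem 1.7).
For a suitable $m$ the sheaf $\omega^m_{V_\Gamma/\Gamma}$ is a quotient of
the pullback of this direct image, hence nef. For $d=2$ the locus $C$ is a
curve or empty, and all but finitely many of its points are ordinary double
points of their fibres.
\end{proof}

The sheaves on $D$ which we will meet behave like duals of ample invertible
sheaves, up to a loss of at most one cohomological degree.

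\begin{definition}\label{negative}
A locally free sheaf $\sE$ on $D$ is $e$-negative if the following holds for
all bounded complexes $R$ of coherent sheaves on $D$ and all $i_0\in\Z$. If
$$\bH^i(D,R\otimes\sA^{-1})=0$$
for $i<i_0$ and for all ample invertible sheaves $\sA$, then
$\bH^i(D,R\otimes\sE)=0$ for $i<i_0-e$.
\end{definition}

Assume that, in the derived category, $\sE$ is a direct factor of a bounded
complex, which is concentrated in non-negative degrees, and whose terms are
direct sums of duals of ample invertible sheaves. Then $\sE$ is
$0$-negative, as one sees by filtering the complex by its terms. Moreover a
locally free quotient of a $0$-negative sheaf by a $0$-negative subsheaf is
$1$-negative.

We can now define the sheaf $\sB$ in Theorem \ref{lefschetz}. For
$N=\dim(X)$ choose an exact sequence
$$
0\longrightarrow\sZ\longrightarrow\sF_N\longrightarrow\cdots\longrightarrow
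\sF_0\longrightarrow T_X\longrightarrow 0,
$$
where the $\sF_i$ are direct sums of invertible sheaves. Since
${\rm Ext}^{N+1}(T_X,\sZ)=0$, the sheaf $T_X$ is a direct factor of the
complex $\sF_\bullet$ in the derived category. Dually, $\Omega^1_X$ is a
direct factor of a bounded complex $\sW$, concentrated in non-negative
degrees, whose terms are direct sums of invertible sheaves $\sM_\nu$. For
any complex $\sW$ with those properties we choose a nef invertible sheaf
$\sB$ such that all the $\sB\otimes\sM_\nu^{-1}$ are nef.

On $\bP^M$ one can take for $\sW$ the Euler complex
$[\sO(-1)^{\oplus M+1}\to\sO]$, and on an abelian variety the trivial sheaf
$\Omega^1_X$. For those, and for their products, $\sB=\sO_X$ will do.

\begin{lemma}\label{symmetric}
For $0\leq j<n$ and $k\geq 1$ the sheaf $S^j\Omega^1_D\otimes\sJ_k$ is
\begin{enumerate}
\item[a.] $0$-negative, if $D$ is a linear subspace of $\bP^M$.
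\item[b.] $1$-negative, if $D$ is a divisor with
$\sO_X(D)\otimes\sB^{1-n}$ ample.
\end{enumerate}
In both cases $\sJ_k$ is a direct sum of duals of ample invertible sheaves.
\end{lemma}
\begin{proof}
In a) the sheaf $\sJ_k$ is a direct sum of copies of $\sO_D(-k)$, and
$S^j\Omega^1_D$ is a direct factor of the $j$-th tensor power of the Euler
complex of $D$.

In b) one has $\sJ_k=\sN^{-k}$ for the ample sheaf $\sN=\sO_X(D)|_D$. The
sheaf $S^j\Omega^1_X|_D\otimes\sN^{-k}$ is a direct factor of
$\sW^{\otimes j}|_D\otimes\sN^{-k}$. The invertible sheaves occurring in this
complex are the duals of
$$
(\sN^k\otimes\sB^{-j})\otimes\bigotimes_{i=1}^j
(\sB\otimes\sM_{\nu_i}^{-1})\big|_D,
$$
and the latter are ample for $j\leq n-1$. So
$S^j\Omega^1_X|_D\otimes\sN^{-k}$ is $0$-negative, and b) follows from the
exact sequence
$$
0\to S^{j-1}\Omega^1_X|_D\otimes\sN^{-k-1}\to
S^j\Omega^1_X|_D\otimes\sN^{-k}\to S^j\Omega^1_D\otimes\sN^{-k}\to 0.
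$$
\end{proof}

\section{Families of canonically polarized varieties}\label{sectcan}

\begin{theorem}\label{vanample}
Assume in \ref{ass} that $\omega$ is $f$-ample. Let $\sJ$ be a locally free
sheaf on $D$, such that $S^j\Omega^1_D\otimes\sJ$ is $e$-negative for
$0\leq j<n$. Then
$$
H^q(V,T_{V/D}\otimes f^*\sJ)=0\mbox{ \ \ for \ \ }q\leq d-e.
$$
\end{theorem}
\begin{proof}
As $\omega$ is nef and $f$-ample, $\omega\otimes f^*\sA$ is ample for each
ample invertible sheaf $\sA$ on $D$. The Akizuki-Kodaira-Nakano vanishing
theorem says that
$$
H^i(V,\Omega_V^{n-1-j}\otimes\omega^{-1}\otimes f^*\sA^{-1})=0
\mbox{ \ \ for \ \ }i<d+1+j.
$$
Applying \ref{negative} to $R=Rf_*(\Omega_V^{n-1-j}\otimes\omega^{-1})$ one
finds
$$
H^{q+j}\big(V,\Omega_V^{n-1-j}\otimes\omega^{-1}\otimes
f^*(S^j\Omega^1_D\otimes\sJ)\big)=0\mbox{ \ \ for \ \ }q\leq d-e.
$$
Those are the groups contributing to $\bH^q(V,\sK^{n-1}\otimes f^*\sJ)$,
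and by \ref{koszul}, b), the latter is $H^q(V,T_{V/D}\otimes f^*\sJ)$.
\end{proof}

\begin{proof}[Proof of \ref{zariski}, a), and of the last statement in
\ref{lefschetz}]
By \ref{symmetric} we can apply \ref{vanample} to $\sJ=\sJ_k$. In the first
case $e=0$ and $d\geq 2$, in the second one $e=1$ and $d\geq 3$. So
$d-e\geq 2$, and \ref{reduction}, b), applies.
\end{proof}

\section{Families with a semiample dualizing sheaf}\label{sectsemi}
If $\omega$ is just $f$-semiample, the individual cohomology groups
considered in the proof of \ref{vanample} need not vanish. Nevertheless one
has:

\begin{theorem}\label{vansemi}
Under the assumptions made in \ref{ass}, let $\sJ$ be a direct sum of duals
of ample invertible sheaves on $D$, such that $S^j\Omega^1_D\otimes\sJ$ is
$1$-negative for $0\leq j<n$. Then for $q<d$
$$
H^q(V,T_{V/D}\otimes f^*\sJ)=H^q(V,\Sigma\otimes f^*\sJ)=0.
$$
\end{theorem}

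We will decompose $Rf_*T_{V/D}$ according to the perverse degree $l$ for the
relative pluricanonical map. For $l\geq 0$ the argument used in Section
\ref{sectcan} goes through. The factors with $l<-1$ turn out to be zero, and
the one with $l=-1$ is controlled by $Rf_*\sO_V$.

Let us recall what is needed from Saito's theory, in the graded form used by
Popa and Schnell \cite{PS}. For a morphism $g:Y\to P$ of projective
manifolds write $\sR_P=S^\bullet T_P$. Let $\sC_{Y/P}$ be the complex of
$g^*\sR_P$-modules with $\Omega^q_Y\otimes g^*\sR_P$ in degree $q-\dim(Y)$.
In local coordinates $z_i$ on $P$ its differential is the multiplication
with $\sum g^*dz_i\otimes\partial/\partial z_i$. We give
$\Omega^q_Y\otimes g^*S^iT_P$ the weight $q-i$. The differential preserves
weights, and
$$\sG_l(Y/P)=R^lg_*\sC_{Y/P}$$
is a graded $\sR_P$-module. The cup product with a class
$\eta\in H^1(Y,\Omega^1_Y)$ maps $\sG_l(Y/P)$ to $\sG_{l+2}(Y/P)$, raising
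the weight by one. We regard $\sO_P$ as an $\sR_P$-module on which $T_P$
acts by zero.

\begin{theorem}[Saito]\label{saito} \
\begin{enumerate}
\item[i.] In the derived category of graded $\sR_P$-modules
$$Rg_*\sC_{Y/P}\simeq\bigoplus_l\sG_l(Y/P)[-l].$$
\item[ii.] If $\eta$ is the first Chern class of a $g$-ample invertible
sheaf, then $\eta^l:\sG_{-l}(Y/P)\to\sG_l(Y/P)$ is an isomorphism for
$l\geq 0$.
\item[iii.] If the invertible sheaf $\sH$ on $P$ is ample on $g(Y)$, then
$$
\bH^i\big(P,(\sG_l(Y/P)\otimes^L_{\sR_P}\sO_P)\otimes\sH^{-1}\big)=0
\mbox{ \ \ for \ \ }i<0.
$$
\item[iv.] For a finite morphism $\rho:P\to P_1$ to a projective manifold
the complex $\sG_l(Y/P)\otimes^L_{\sR_P}\rho^*\sR_{P_1}$ has cohomology only
in degree zero.
\end{enumerate}
\end{theorem}

By the strictness of direct images and by Laumon's formula (see \cite{PS})
$\sG_l(Y/P)$ is the associated graded module of the $l$-th direct image of
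the constant Hodge module on $Y$. So i) and ii) are the graded versions of
the decomposition theorem and of the relative hard Lefschetz theorem
(\cite{Sa1}, 5.3.1). The derived tensor product in iii) is the graded de Rham
complex, and iii) is Saito's vanishing theorem on the projective variety
$g(Y)$ (\cite{Sa2}, 2.33, see also \cite{Sch}). Part iv) follows from the
strictness and Laumon's formula for $\rho$, since the direct image of a Hodge
module under a finite morphism is concentrated in degree zero.

Returning to $f:V\to D$, choose $m>0$ and an ample invertible sheaf $\sA_0$
on $D$ such that $\omega^m\otimes f^*\sA_0$ is globally generated. One
obtains a factorization
$$
f:V\stackrel{g}{\longrightarrow}P=D\times\bP^r
\stackrel{\pi}{\longrightarrow}D
$$
and a $\pi$-ample invertible sheaf $\sH$ on $P$ with $g^*\sH=\omega^m$. The
restriction of $\sH$ to $g(V)$ is nef. Hence $\sH\otimes\pi^*\sA$ is ample on
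$g(V)$, for each ample invertible sheaf $\sA$ on $D$. Define
$$
G=Rg_*(\sC_{V/P}\otimes\omega^{-1})\mbox{ \ \ and \ \ }
\sG_l=R^lg_*(\sC_{V/P}\otimes\omega^{-1}).
$$
In general $\omega$ itself is not a pullback from $P$. So we need a twisted
version of \ref{saito}.

\begin{proposition}\label{twisted} \
\begin{enumerate}
\item[i.] $G\simeq\bigoplus_l\sG_l[-l]$ in the derived category of graded
$\sR_P$-modules.
\item[ii.] For $l\geq 0$ there is an isomorphism of $\sR_P$-modules
$\sG_{-l}\to\sG_l$, raising the weight by $l$.
\item[iii.] For each ample invertible sheaf $\sA$ on $D$
$$
\bH^i\big(P,(\sG_l\otimes^L_{\sR_P}\sO_P)\otimes\pi^*\sA^{-1}\big)=0
\mbox{ \ \ for \ \ }i<0.
$$
\end{enumerate}
\end{proposition}
\begin{proof}
We use the covering construction of Bloch and Gieseker \cite{BG}. Write
$\sH$ as the pullback of $\sO(1,-1)$ under a morphism from $P$ to a product
$\Pi$ of two projective spaces. Let $\Pi\to\Pi$ be the $m$-th power map on
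the coordinates, followed by a general automorphism. By Kleiman's
transversality theorem both fibre products, $P'=P\times_\Pi\Pi$ and
$V'=V\times_\Pi\Pi$, are non-singular. The morphism $\rho:P'\to P$ is finite
and flat, and $\rho^*\sH=\sM^m$ for an invertible sheaf $\sM$. On $V'$ the
pullbacks of $\omega$ and of $\sM$ differ by an $m$-torsion element of the
Picard group. Let $Y$ be a component of the corresponding \'etale covering of
$V'$, and replace $P'$ by the component containing the image of $Y$. We
obtain a finite surjection $\sigma:Y\to V$ and a morphism $g':Y\to P'$ with
$$
g\circ\sigma=\rho\circ g'\mbox{ \ \ and \ \ }\sigma^*\omega={g'}^*\sM.
$$
The pullback of differential forms and the trace
$\sigma_*\Omega^\bullet_Y\to\Omega^\bullet_V$ are
$\Omega^\bullet_V$-linear. They exhibit $G$ as a direct factor of
$$
G'=R(g\circ\sigma)_*(\sC_{Y/P}\otimes{g'}^*\sM^{-1}),
$$
and they commute with the cup product with $\eta=c_1(\sL)$.

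The complex $\sC_{Y/P}$ is obtained from $\sC_{Y/P'}$ by the extension of
scalars $\sR_{P'}\to\rho^*\sR_P$. By the projection formula and by
\ref{saito}, i) and iv), one has $G'\simeq\bigoplus\sG'_l[-l]$, where
$$
\sG'_l=\rho_*\big((\sG_l(Y/P')\otimes^L_{\sR_{P'}}\rho^*\sR_P)
\otimes\sM^{-1}\big)
$$
is concentrated in degree zero. So $\sG_l$ is a direct factor of $\sG'_l$,
and the composite
$$
\bigoplus\sG_l[-l]\longrightarrow\bigoplus\sG'_l[-l]\simeq G'
\longrightarrow G
$$
is a quasi-isomorphism. This proves i).

Since $\rho$ is finite, $\sM$ is trivial over small open subsets of $P$. Over
those $G'$ is isomorphic to $R(g\circ\sigma)_*\sC_{Y/P}$, compatibly with
$\eta$. By \ref{saito}, ii), applied to $g\circ\sigma$ and $\sigma^*\sL$, the
map $\eta^l:\sG'_{-l}\to\sG'_l$ is an isomorphism. Then the same holds for
its direct factor $\eta^l:\sG_{-l}\to\sG_l$.

Finally $\sG_l\otimes^L_{\sR_P}\sO_P$ is a direct factor of
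$$
\sG'_l\otimes^L_{\sR_P}\sO_P=
\rho_*\big((\sG_l(Y/P')\otimes^L_{\sR_{P'}}\sO_{P'})\otimes\sM^{-1}\big).
$$
As $\sM\otimes\rho^*\pi^*\sA$ is ample on $g'(Y)$, part iii) follows from
\ref{saito}, iii).
\end{proof}

\begin{lemma}\label{kollar}
Let $\sA$ be an ample invertible sheaf on $D$, and let
$R=\tau_{\geq 0}(Rf_*\sO_V[1])$. Then for $q<d$
$$
H^q(V,f^*\sA^{-1})=\bH^q(D,R\otimes\sA^{-1})=0.
$$
\end{lemma}
\begin{proof}
By Koll\'ar's theorems (\cite{Kol}, 2.1 and 7.6) the sheaves
$R^if_*\omega_V\otimes\sA$ have no higher cohomology, they are zero for
$i>n$, and the trace $R^nf_*\omega_V\to\omega_D$ is an isomorphism. Hence
$H^q(V,f^*\sA^{-1})$ is dual to $H^0(D,R^{n+d-q}f_*\omega_V\otimes\sA)$. It
is zero for $q<d$, and
$$H^q(D,\sA^{-1})\longrightarrow H^q(V,f^*\sA^{-1})$$
is bijective for $q\leq d$. For $q=d+1$ this map is trivially injective. The
vanishing for $R$ now follows from the distinguished triangle
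$\sO_D\to Rf_*\sO_V\to R[-1]$.
\end{proof}

\begin{proof}[Proof of \ref{vansemi}]
Consider $\sS=\pi^*S^\bullet\Omega^1_D$, with $S^j\Omega^1_D$ in weight $j$.
It is a graded $\sR_P$-module, where $T_P$ acts through $\pi^*T_D$ by
contraction. Denoting the part of weight $p$ by a lower index, we define
$$
Q^p_l=R\pi_*(\sG_l\otimes^L_{\sR_P}\sS)_p\mbox{ \ \ and \ \ }
R^p_l=R\pi_*(\sG_l\otimes^L_{\sR_P}\sO_P)_p.
$$
The terms of $\sC_{V/P}\otimes\omega^{-1}$ are flat over $g^*\sR_P$.
Tensoring this complex with $g^*\sS$ one obtains $\sK^p[n+d-p]$ in weight
$p$. Tensoring it with $\sO_V$ one obtains
$\Omega^p_V\otimes\omega^{-1}[n+d-p]$. So the projection formula and
\ref{twisted}, i), give
\begin{equation}\label{split}
Rf_*\sK^p[n+d-p]\simeq\bigoplus_lQ^p_l[-l]
\end{equation}
and
$$
Rf_*(\Omega^p_V\otimes\omega^{-1})[n+d-p]\simeq\bigoplus_lR^p_l[-l].
$$
In particular the $R^p_l$ are bounded complexes with coherent cohomology, and
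they are zero for $p<0$. By \ref{koszul}, b), and by (\ref{split}) for
$p=n-1$,
$$
Rf_*T_{V/D}\simeq\bigoplus_lE_l,\mbox{ \ \ where \ \ }
E_l=Q^{n-1}_l[-l-d-1].
$$

\begin{claim}\label{nonneg}
For $l\geq 0$ and $q<d$ one has $\bH^q(D,E_l\otimes\sJ)=0$.
\end{claim}
\begin{proof}
$\sS$ is the union of the submodules formed by the elements of weight at
most $j$. The successive quotients are the sheaves $\pi^*S^j\Omega^1_D$, on
which $T_P$ acts by zero. Since $R^p_l=0$ for $p<0$, the complex $Q^{n-1}_l$
is an iterated extension of the complexes
$$
R^{n-1-j}_l\otimes S^j\Omega^1_D,\mbox{ \ \ for \ \ }0\leq j<n.
$$
By \ref{twisted}, iii), the hypothesis in \ref{negative} holds for
$R^{n-1-j}_l$, with $i_0=0$. Hence $\bH^i(D,Q^{n-1}_l\otimes\sJ)=0$ for
$i<-1$, in particular for $i=q-l-d-1$.
\end{proof}

\begin{claim}\label{neg}
$E_l=0$ for $l\leq -2$, and $E_{-1}$ is a direct factor of the complex $R$
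in \ref{kollar}.
\end{claim}
\begin{proof}
Let $a\geq 1$. Being a direct factor of $Rf_*T_{V/D}$, the complex $E_{-a}$
has no cohomology in negative degrees, and its cohomology sheaf in degree
zero is torsion free. On the other hand \ref{twisted}, ii), implies that
$Q^{n-1}_{-a}\simeq Q^{n-1+a}_a$. By (\ref{split}) for $p=n-1+a$, the complex
$E_{-a}$ is a direct factor of
$$Rf_*\sK^{n-1+a}[a].$$
For $a\geq 2$ the cohomology sheaves of $\sK^{n-1+a}$ lie in non-positive
degrees, and they are supported on $C$, which is finite over $D$. So
$Rf_*\sK^{n-1+a}[a]$ has cohomology only in negative degrees, and
$E_{-a}=0$.

For $a=1$ we find, using \ref{koszul}, b), that $E_{-1}$ is a direct factor
of
$$R'=\tau_{\geq 0}(Rf_*\sI_C[1]).$$
Again by the finiteness of $C$ over $D$, the map
$R^if_*\sI_C\to R^if_*\sO_V$ is bijective for $i\geq 2$. For $i=1$ it is
surjective, and its kernel $\sF$ is a quotient of $f_*\sO_C$, hence a
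torsion sheaf. One obtains a distinguished triangle $\sF\to R'\to R$. By the
properties of $E_{-1}$ stated at the beginning, ${\rm Hom}(\sF,E_{-1})=0$.
So the projection $R'\to E_{-1}$ factors through $R$, and $E_{-1}$ is a
direct factor of $R$.
\end{proof}

Since $\sJ$ is a direct sum of duals of ample invertible sheaves, \ref{nonneg},
\ref{neg} and \ref{kollar} show that $H^q(V,T_{V/D}\otimes f^*\sJ)=0$ for
$q<d$. By \ref{kollar} the groups $H^q(V,f^*\sJ)$ vanish in the same range,
hence so do the $H^q(V,\Sigma\otimes f^*\sJ)$.
\end{proof}

\begin{proof}[Proof of \ref{lefschetz} and of \ref{zariski}, b)]
In both cases $d\geq 3$. By \ref{symmetric} Theorem \ref{vansemi} applies to
$\sJ=\sJ_k$ for all $k\geq 1$, and it gives the vanishing required in
\ref{reduction}, a).
\end{proof}

\section{Consequences and examples}\label{sectex}

\begin{proof}[Proof of \ref{stack}]
For $S=\emptyset$ the transversality condition is void, and by \ref{nef} each
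object of $\mathfrak M(D)$ satisfies \ref{ass}. The ampleness of the
canonical sheaf is an open condition in a smooth projective family. By Siu's
invariance of plurigenera \cite{Siu} the same holds for semiampleness. So,
shrinking $U$, the extension given by \ref{lefschetz} lies in
$\mathfrak M(U)$, and the restriction is essentially surjective. An
isomorphism between the restrictions of two families makes both of them
extensions of the same family over $D$. Hence the uniqueness in
\ref{lefschetz} says that the restriction is fully faithful.
\end{proof}

\begin{proof}[Proof of \ref{plane}]
As $D$ is general, the curve $S\cap D$ is reduced, and the planes close to $D$
cut out curves with the same number of singular points and the same Milnor
numbers. Using the translates of $D$ in an affine chart containing
$y\in S\cap D$, the germ $(S,y)$ becomes a deformation of $(S_D,y)$ with
constant Milnor number. For a non-singular germ or a simple singularity such
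a deformation is trivial as an embedded deformation. So $D$ is transversal to
$S$. By \ref{nef} the sheaf $\omega$ is nef, and \ref{zariski}, a), applies.
A closed subset of $\bP^M$ which does not meet a plane has codimension at
least three.
\end{proof}

The bound on the dimension in \ref{zariski}, a), is optimal.

\begin{example}
Let $f:V\to D=\bP^1$ be a Lefschetz pencil of plane quartics. Embed $D$ as a
line in $\bP^2$, and choose a non-singular curve $S$ which meets $D$
transversally, precisely in the $27$ critical values. The fundamental group
of $\bP^2\setminus S$ is finite, and it is not changed by removing finitely
many points. The monodromy group of $f$ is infinite. So $f$ has no extension.
\end{example}

Some positivity of the canonical sheaf of the fibres is needed.

\begin{example}
Let $D\subset\bP^4$ be a non-singular quadric, and let $\sE$ be the spinor
bundle on $D$. An extension of $(\bP(\sE)\to D,\sO(1))$ would extend $\sE$ to
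the complement $U$ of a finite subset of $\bP^4$. However, $c_2(\sE)$ is the
class of a line, whereas the image of $H^4(U,\Z)$ in $H^4(D,\Z)$ is generated
by twice this class.
\end{example}

In general one can not expect a reasonable family over all of $X$.

\begin{example}
Let $f:V\to D=\bP^2$ be a general net of plane quartics. Embed $D$ as a plane
in $\bP^3$, and let $S$ be the cone over the discriminant of $f$, with vertex
$o\notin D$. The projection from $o$ is a retraction as in \ref{defs}, ii).
The pullback of $f$ under this projection is an extension, hence the only
one. Its moduli map is constant on the lines through $o$, without being
constant. So it does not extend to a family of stable curves near $o$.
\end{example}

We do not know whether the sheaf $\sB$ is really necessary.

\begin{problem}
Does \ref{stack} hold for all non-singular ample divisors? For canonically
polarized manifolds, does it hold for $\dim(X)=3$?
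\end{problem}

\end{document}
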